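\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\def\Q{{\bf Q}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\F{{\bf F}}
\def\C{{\bf C}}\def\B{{\bf B}}
\def\ainf{{\bf A}_{\rm inf}}
\def\bdr{{\bf B}_{\rm dR}}\def\bst{{\bf B}_{\rm st}}
\def\bpdr{{\bf B}_{\rm pdR}}\def\bpff{{\bf B}_{\rm pFF}}
\def\bdra#1{{\bf B}^+_{{\rm dR},#1}}
\def\wotimes{\mathbin{\widehat\otimes}}
\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\GL{{\rm GL}}\def\diag{{\rm diag}}
\def\M{{\mathscr M}}\def\X{{\mathscr X}}
\def\mat#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[De Rham representations of infinite dimension]
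{De Rham does not imply potentially semistable\\ in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We construct a Banach representation
of $G_K$ which is de Rham, with Hodge--Tate weights $0$ and $1$, but which has
no period in $\bst$, in the ring $\bpff$ of Colmez--Gilles--Nizio\l, or in any
equivariant module of finite rank over an annulus of the Fargues--Fontaine
curve, even after a finite extension of~$K$. The $p$-adic monodromy theorem
therefore fails in infinite dimension. We also prove an analogue of the
Colmez--Fontaine theorem: after passing to infinite multiplicity and to an open
subgroup, every flat equivariant Banach bundle on the curve is a modification
of a de Rham representation, and conversely.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The comparison theorems $C_{\rm dR}$ and $C_{\rm st}$ for $p$-adic analytic
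varieties apply two functors to Galois representations of infinite dimension.
In \cite{CN} these are
$$\Hom_{G_K}(-,\bdr)\quad\text{and}\quad
\varinjlim\nolimits_{[L:K]<\infty}\Hom_{G_L}(-,\bst).$$
For cohomology with compact support, Colmez, Gilles and Nizio\l\ \cite{CGN}
derive both functors and enlarge the two rings to Galois-acyclic rings $\bpdr$
and $\bpff$. Their conjectures have since been proved in \cite{CGLN}, the
second one for de Rham cohomology of finite rank.

On a de Rham representation of finite dimension the two functors agree after
extension of scalars, whether or not the representation comes from geometry.
This is the $p$-adic monodromy theorem, ``de Rham implies potentially
semistable'' \cite{Be02,An,Me,Ke,Co08}. It has been extended to families with
commutative coefficients \cite{BC,Bel,Mi} and to local systems \cite{DMY,Du},
always in finite rank. One would like to have it for the topological
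representations on which the analytic theory is built, if necessary with a
larger ring, such as $\bpff$, in place of~$\bst$. We show that this is
impossible.

In this paper a {\it Banach representation} of $G_K$ is a $\Q_p$-Banach space
$V$ with a homomorphism $\rho:G_K\to\End(V)^\times$ which is continuous
{\it for the operator norm}. If $e=(e_i)_{i\in\Z}$ is a family of orthogonal
idempotents, almost all zero and with sum~$1$, we put $x^e=\sum_i x^ie_i$. Let
$\chi$ be the cyclotomic character. We say that $V$ is {\it de Rham} if there
are such a family $e$ in $\End(V)$ and a unit $U$ of $\bdr^+\wotimes\End(V)$
such that
\begin{equation}\label{dR}
\rho(g)=U^{-1}\,\chi(g)^e\,g(U)\quad\text{for all $g$ in an open subgroup.}
\end{equation}
The {\it weights} of $V$ are the $i$ with $e_i\neq0$. In finite dimension this
is the usual notion. In general it implies that $\Hom_{G_K}(V,\bdr)$ separates
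the points of~$V$: use the maps $x\mapsto t^i\ell(e_iUx)$, for $\ell\in V^*$,
and Galois descent.

For a compact interval $I\subset\,]0,\infty[$, let $\B^I$ be the ring of
functions on the corresponding annulus of the Fargues--Fontaine curve
$Y_{\rm FF}$. A {\it $\B^I$-representation} of $G_L$ is a free $\B^I$-module of
finite rank with a continuous semilinear action of~$G_L$. All our $\Hom$'s
consist of continuous $\Q_p$-linear maps.

\begin{theo}\label{main}
Let $K$ be a finite extension of $\Q_p$. There is a nonzero separable Banach
representation $V$ of $G_K$ with the following properties.

{\rm (i)} $V$ is de Rham, with weights $0$ and $1$.

{\rm (ii)} For every finite extension $L$ of $K$, every compact interval $I$
with nonempty interior and every $\B^I$-representation $\M$ of $G_L$,
$$\Hom_{G_L}(V,\M)=0\quad\text{and}\quad(\M\wotimes V)^{G_L}=0.$$
\end{theo}

\begin{coro}\label{nobst}
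The space $\Hom_{G_K}(V,\bdr)$ separates the points of $V$, but for every
finite extension $L$ of $K$,
$$\Hom_{G_L}(V,\bst)=\Hom_{G_L}(V,\bpff)=0.$$
\end{coro}

Part (ii) excludes much more than these two rings. The algebras of iterated
periods of \cite{CGN} are unions of modules of finite rank over annuli. The
same is true of the algebras obtained by adjoining the periods of
finite-dimensional representations, de Rham or not. No enlargement of this
kind restores the monodromy theorem.

The Colmez--Fontaine theorem \cite{CF}, on the other hand, has an analogue in
infinite dimension. Call an equivariant bundle on the Fargues--Fontaine curve
{\it flat} if its completion at the point $x_{\rm dR}$ is trivial as a
$\bdr^+$-representation of an open subgroup. In finite rank, flat bundles
correspond to Berger's $p$-adic differential equations with Frobenius, hence to
$(\varphi,N,G_K)$-modules. We define them in infinite rank in
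\S\,\ref{bundles}. Write $M^\infty$ for the completed direct sum of countably
many copies of~$M$.

\begin{theo}\label{real}
{\rm (i)} Let $M$ be a flat equivariant Banach bundle. On some open subgroup of
$G_K$, the bundle $M^\infty$ is a modification of a de Rham Banach
representation with two weights $\pm h$.

{\rm (ii)} Let $V$ be a de Rham Banach representation. On some open subgroup of
$G_K$, the representation $V^\infty$ is a modification of a flat bundle.
\end{theo}

There is no hypothesis on slopes in (i). The theorem reduces the monodromy
question to flat bundles, and our counterexample comes from Dwork's exponential
$\exp(\pi zw)$, where $w$ is a coordinate on the curve. When $z$ is a root of
unity of order prime to $p$, this exponential defines an Artin--Schreier
character, which a finite extension kills. We take for $z$ the generic point
of the unit disc. Frobenius must then act on the coefficients by
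$z\mapsto z^p$, so the algebra of coefficients is not commutative.

\begin{rema}
(i) Theorem~\ref{main} does not contradict the conjectures of \cite{CGN}. It
shows that the compatibility between $C_{\rm dR}$ and $C_{\rm st}$ is a
property of the cohomology of varieties, and not of de Rham representations in
general. We do not claim that $V$ is irreducible, and we do not treat
representations with a single weight.

(ii) Several ingredients are classical. Lemma~\ref{triv} is the usual argument
for the openness of the \'etale locus (cf.~\cite{KL}). Lemma~\ref{swindle}
combines Whitehead's lemma with the Eilenberg swindle, as in Kuiper's theorem
\cite{Ku}. The matrices of \S\,\ref{two} are modelled on the two-dimensional
crystalline representations whose reduction does not depend on the trace of
Frobenius \cite{BLZ}. The results we quote are the density of $\overline\Q_p$
in $\bdr^+$ \cite{Co12}, the Tate--Sen method \cite{BC,Be08} and Dwork's
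estimate for his splitting function \cite{Dw}.
\end{rema}

\section{Banach bundles on the Fargues--Fontaine curve}

\subsection{Period rings with coefficients}
Let $v$ be the valuation of $\C_p^\flat$ with $v(p^\flat)=1$, and let
$\tilde p=[p^\flat]$. On $\B^b=\ainf[\frac1p,\frac1{\tilde p}]$ put
$$v_r\Big(\sum p^n[a_n]\Big)=\min_n\,(n+r\,v(a_n)),\qquad
v_I=\min_{r\in I}v_r.$$
Then $\B^I$ is the completion of $\B^b$ for $v_I$, and we write
$\B^r=\B^{[r,r]}$. We use the following standard facts (\cite{FF},
\cite[\S\,2]{Be02}).

$\bullet$ The $v_r$ are multiplicative and Galois invariant, and
$\B^I\to\B^{I'}$ is injective if $I'\subset I$.

$\bullet$ Frobenius is an equivariant isometric isomorphism
$\varphi:\B^{pI}\to\B^I$. The $\varphi$-invariant functions on $Y_{\rm FF}$ are
the elements of $\Q_p$.

$\bullet$ The element $\xi=1-\tilde p/p$ is a unit of $\B^I$ if $1\notin I$. If
$1\in I$, it is a nonzero divisor and $\B^I/\xi^k=\bdr^+/t^k$ for all $k$, as
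Banach algebras with Galois action.

All completed tensor products are over $\Q_p$ and carry the tensor product
valuation. Banach algebras are unital, with a submultiplicative ultrametric
norm, and need not be commutative. For a Banach algebra $A$ we put
$$\B^I_A=\B^I\wotimes A,\qquad
\bdra A=\varprojlim\nolimits_k\,(\bdr^+/t^k)\wotimes A.$$
Galois and $\varphi$ act trivially on $A$. Short exact sequences of
$\Q_p$-Banach spaces split, so the last fact above remains true with
coefficients in~$A$.

Fix a rational number $s\in\,]\frac1p,1[$ and put $J=[s,ps]$. The curve
$Y_{\rm FF}/\varphi^\Z$ is obtained from the annulus defined by $J$ by gluing
its two boundary circles. There are two maps from $\B^J_A$ to $\B^s_A$: the
restriction, and the composite of the restriction to $\B^{ps}_A$ with
$\varphi$, which we still denote by~$\varphi$.

\subsection{Frobenius matrices close to the identity}

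\begin{lemm}\label{cousin}
The kernel of $\varphi-1:\B^J_A\to\B^s_A$ is $A$. If $x\in\B^s_A$ and $\nu>0$,
there is $y\in\B^J_A$ with $\varphi(y)-y=x$ and $v_J(y)\geq v_s(x)-\nu$.
\end{lemm}

\begin{proof}
Suppose first that $A=\Q_p$. An element of the kernel extends to a
$\varphi$-invariant function on $Y_{\rm FF}$, so it lies in $\Q_p$. Let
$x=\sum p^n[a_n]\in\B^b$. Choose $b_n\in\C_p^\flat$ with
$$b_n^p-b_n=a_n,\qquad \min(v(b_n),p\,v(b_n))=v(a_n),$$
and put $y=\sum p^n[b_n]$. Then $v_J(y)\geq v_s(x)$. Since $b_n/a_n$ and
$b_n^p/a_n$ are integral when $a_n\neq0$, we have
$[b_n^p]-[b_n]-[a_n]\in p[a_n]\ainf$. Hence
$v_s(\varphi(y)-y-x)\geq v_s(x)+1$. By iteration and density, every $x\in\B^s$
has a preimage $y$ with $v_J(y)\geq v_s(x)$.

For general $A$, the assertion on the kernel follows by exactness of
$\wotimes A$. For the other assertion, write $x$ as a convergent sum
$\sum x_i\otimes a_i$ with $v_s(x_i)+v(a_i)\geq v_s(x)-\nu$, and lift each
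$x_i$.
\end{proof}

\begin{lemm}\label{triv}
If $P\in\B^s_A$ and $v_s(P-1)>0$, there is $Z\in(\B^J_A)^\times$ with
$Z^{-1}P\varphi(Z)=1$.
\end{lemm}

\begin{proof}
Write $P=1+x$ and $a=v_s(x)$. Choose $y$ with $\varphi(y)-y=-x$ and
$v_J(y)\geq\frac34a$. Then
$$(1+y)^{-1}P\,\varphi(1+y)=1+(1+y)^{-1}x\,\varphi(y),$$
and the last term has valuation $\geq\frac74a$. Repeat, and let $Z$ be the
product of the successive factors $1+y$.
\end{proof}

\subsection{Equivariant bundles and modifications}\label{bundles}
Let $G$ be an open subgroup of $G_K$. A {\it $G$-bundle over $A$} is a pair
$M=(P,\kappa)$, where $P\in(\B^s_A)^\times$ and
$\kappa:G\to(\B^J_A)^\times$ is a continuous $1$-cocycle, such that
\begin{equation}\label{comm}
\kappa_g\,g(P)=P\,\varphi(\kappa_g)\quad\text{in $\B^s_A$, for all $g\in G$.}
\end{equation}
If $A=\End(W)$ for a Banach space $W$, we speak of an {\it equivariant Banach
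bundle}. Its sections over $I\subset J$ are $\B^I\wotimes W$, with $g$ acting
by $x\mapsto\kappa_g\,g(x)$, and $P$ is the gluing matrix. A Banach
representation $\rho$ gives the bundle $(1,\rho)$.

$\bullet$ The bundle $M$ is {\it flat} if there is $\Omega\in(\bdra A)^\times$
with $\kappa_g\,g(\Omega)=\Omega$ for all $g$ in an open subgroup. We call
$\Omega$ a {\it flat frame}.

$\bullet$ A bundle $(P',\kappa')$ is a {\it modification} of $M$ if there is
$Y\in\B^J_A[\frac1\xi]^\times$ with
\begin{equation}\label{modif}
P'=Y^{-1}P\,\varphi(Y),\qquad\kappa'_g=Y^{-1}\kappa_g\,g(Y).
\end{equation}
In that case $Y$ is an equivariant isomorphism between the two bundles over
every interval $I\subset J$ not containing $1$.

For any $Y\in\B^J_A[\frac1\xi]^\times$, the formulas \eqref{modif} preserve the
cocycle relation and \eqref{comm}. They define a bundle as soon as every
$\kappa'_g$ maps into $\bdra A$. Indeed $\kappa'_g$ then lies in $\B^J_A$,
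because $\B^J_A/\xi^k=\bdra A/t^k$. It is continuous in $g$ because
multiplication by $\xi$ is a closed embedding.

\begin{prop}\label{crit}
Let $M=(P,\kappa)$ be a flat bundle and let $Y\in\B^J_A[\frac1\xi]^\times$.
Suppose that:

{\rm (a)} $v_s(Y^{-1}P\varphi(Y)-1)>0$;

{\rm (b)} $Y=\Omega\,t^e\,U$, where $\Omega$ is a flat frame, $e$ is a family
of idempotents of $A$ as in the introduction, and $U\in(\bdra A)^\times$.

\noindent Then, on an open subgroup, $M$ has a modification $(1,\rho)$, where
$\rho$ is a continuous homomorphism to $A^\times$ which satisfies \eqref{dR}
for the family $e$.
\end{prop}

\begin{proof}
Lemma~\ref{triv} allows us to replace $Y$ by $YZ$ and $U$ by $UZ$, and so to
assume that $Y^{-1}P\varphi(Y)=1$. By (b), on an open subgroup,
$$\rho(g):=Y^{-1}\kappa_g\,g(Y)=U^{-1}t^{-e}g(t^e)\,g(U)
=U^{-1}\chi(g)^e\,g(U).$$
This lies in $\bdra A$, so $(1,\rho)$ is a bundle. Relation \eqref{comm} now
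reads $\rho(g)=\varphi(\rho(g))$. Thus $\rho(g)\in A$ by Lemma~\ref{cousin},
and the cocycle $\rho$ is a homomorphism.
\end{proof}

\section{Flat bundles and de Rham representations}

We prove Theorem~\ref{real}. For a Banach space $W$, let $W^\infty$ be the
space of sequences in $W$ tending to $0$. Put $A=\End(W)$ and
$A'=\End(W^\infty)$. The bundle $M^\infty$ is the image of $M$ under the
diagonal map $A\to A'$. Splitting the set of indices into two infinite parts,
we identify $M^\infty$ with $M^\infty\oplus M^\infty$, a bundle over
${\rm M}_2(A')$.

\subsection{Infinite multiplicity}
The {\it elementary matrices} are $u^+(x)=\smat1x01$ and $u^-(x)=\smat10x1$.

\begin{lemm}\label{swindle}
Let $\Lambda$ be a Banach algebra, $P\in(\Lambda\wotimes A)^\times$ and
$R=\Lambda\wotimes A'$. Then $\diag(P,P)$ is a product of elementary matrices
in $\GL_2(R)$.
\end{lemm}

\begin{proof}
Index the copies of $W$ by $\Z\times\N$. For a subset $\Sigma$ of this set, let
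$P_\Sigma\in R^\times$ act by $P$ on the copies indexed by $\Sigma$ and by $1$
on the others. Put $\Sigma_0=\{0\}\times\N$ and $\Sigma_+=\Z_{\geq0}\times\N$.
Then $P_{\Sigma_0}$ is the commutator of $P_{\Sigma_+}$ and the shift in the
first index. The complement $\Sigma_1$ of $\Sigma_0$ is the image of $\Sigma_0$
under a permutation, so $P_{\Sigma_1}$ is also a commutator. Hence
$P=P_{\Sigma_0}P_{\Sigma_1}$ is a product of two commutators in $R^\times$.

For $a\in R^\times$, the matrix
$$\diag(a,a^{-1})=u^+(a)\,u^-(-a^{-1})\,u^+(a-1)\,u^-(1)\,u^+(-1)$$
is a product of elementary matrices. So is
$$\diag(aba^{-1}b^{-1},1)=\diag(a,a^{-1})\,\diag(b,b^{-1})\,
\diag((ba)^{-1},ba),$$
and likewise $\diag(1,aba^{-1}b^{-1})$. The lemma follows.
\end{proof}

\subsection{From flat bundles to representations}

\begin{lemm}\label{runge}
The ring $\B^J[\frac1\xi]$ has dense image in $\B^s\times\B^{ps}$.
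\end{lemm}

\begin{proof}
We have $v_s(\xi^{-1})=1-s>0$ and $v_{ps}(\xi^{-1}-1)=ps-1>0$. So $\xi^{-p^n}$
tends to the idempotent $(0,1)$. It remains to note that $\B^b$ is dense in
each factor.
\end{proof}

\begin{lemm}\label{cfrac}
Put $O=\bdra{A'}$. Let $k\geq1$, let $n$ be even, and let
$y_1,\dots,y_n\in t^{-k}O^\times$. There are $\lambda\in O$ and $U\in\GL_2(O)$
such that
$$u^+(y_1)\,u^-(y_2)\cdots u^+(y_{n-1})\,u^-(y_n)
=u^-(\lambda)\,\diag(t^{-nk},t^{nk})\,U.$$
\end{lemm}

\begin{proof}
Put $c(y)=\smat y110$. The left-hand side is $c(y_1)\cdots c(y_n)$, and we
treat such products of any length by induction. Let $y\in t^{-k}O^\times$,
$\lambda\in O$ and $h\geq0$. Then $y'=y+\lambda$ lies in $t^{-k}O^\times$, and
$$c(y)\,u^-(\lambda)\,\diag(t^{-h},t^h)
=u^-(y'^{-1})\,\diag(t^{-h-k},t^{h+k})
\mat{t^ky'}{t^{2h+k}}{0}{-(t^ky')^{-1}}.$$
The last matrix lies in $\GL_2(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}\,{\rm(i)}]
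Let $M=(P,\kappa)$, and let $\Omega$ be a flat frame. We also write $P$ and
$\Omega$ for the corresponding diagonal matrices over $A'$. By
Lemma~\ref{swindle},
$$P=u^+(x_1)\,u^-(x_2)\cdots u^-(x_n),\qquad x_i\in\B^s_{A'}.$$
By Lemma~\ref{runge}, we can choose $y_i\in\B^J[\frac1\xi]\otimes A'$
arbitrarily close to $x_i$ in $\B^s_{A'}$ and to $0$ in $\B^{ps}_{A'}$. Add
$p^N\xi^{-k}$ to each $y_i$, where $k\geq1$ exceeds the orders of their poles
and $N\gg0$. We then have $y_i\in t^{-k}O^\times$. Put
$$Y=u^+(y_1)\,u^-(y_2)\cdots u^-(y_n).$$
Over $\B^s$, the matrix $Y$ is close to $P$ and $\varphi(Y)$ is close to $1$.
So $Y$ satisfies condition (a) of Proposition~\ref{crit}. By
Lemma~\ref{cfrac},
$$Y=u^-(\lambda)\,\Delta\,U,\qquad\Delta=\diag(t^{-h},t^h),\quad h=nk.$$

We now perturb $Y$ to obtain (b). The field $\overline\Q_p$ is dense in
$\bdr^+$ \cite[th.\,3.1]{Co12}, so $\overline\Q_p\otimes A'$ is dense in
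$O/t^{2h}$. The map $\B^J_{A'}\to O/t^{2h}$ is surjective, hence open. We can
therefore find $\lambda_0\in\overline\Q_p\otimes A'$, $\mu\in O$ and an
arbitrarily small $y\in\B^J_{A'}$ with
$$\lambda+y=\Omega\lambda_0\Omega^{-1}+t^{2h}\mu.$$
If $y$ is small enough, $Y'=u^-(y)Y$ still satisfies (a). The matrices
$\Omega$ and $\Delta$ commute, and $u^-(t^{2h}\mu)\Delta=\Delta\,u^-(\mu)$.
Hence
$$Y'=\big(\Omega\,u^-(\lambda_0)\big)\,\Delta\,
\big(\Omega^{-1}u^-(\mu)\,U\big).$$
An open subgroup fixes $\lambda_0$, so $\Omega\,u^-(\lambda_0)$ is a flat
frame. Thus $Y'$ satisfies (b), and Proposition~\ref{crit} applies.
\end{proof}

\subsection{From representations to flat bundles}

\begin{proof}[Proof of Theorem~\ref{real}\,{\rm(ii)}]
Take $W=V$, and let $U$ and $e$ be as in \eqref{dR}. Let $N$ exceed all
differences between weights. Apply Lemma~\ref{swindle} to $U^{-1}$, with
$\Lambda=\bdr^+/t^N$. Elementary matrices lift along $\B^J\to\Lambda$, so there
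is $Y_0\in\GL_2(\B^J_{A'})$ congruent to $U^{-1}$ modulo $t^N$. Put
$Y=Y_0\,\xi^{-e}$. By the choice of $N$, we have $Y=U^{-1}t^{-e}U'$ with
$U'\in\GL_2(O)$. On an open subgroup, \eqref{dR} then gives
$$Y^{-1}\rho(g)\,g(Y)=U'^{-1}g(U').$$
So $Y$ defines a modification of $V^\infty$, and $U'^{-1}$ is a flat frame
for it.
\end{proof}

\section{A de Rham representation without semistable periods}

Applied to the bundles of \S\,\ref{dwork}, Theorem~\ref{real} would give a
counterexample with large weights. To obtain the weights $0$ and $1$ we use an
explicit modification instead.

Let $E$ be a finite extension of $\Q_p$ containing elements $\pi$ and $\varpi$
with $\pi^{p-1}=-p$ and $v(\varpi)=\frac25$. Put $c=\frac{p-1}{2p^2}$. From now
on we choose the rational number $s$ so that $b:=\frac{ps}{p+1}$ satisfies
\begin{equation}\label{choice}
\max\big(\tfrac13,\ \tfrac25-\tfrac c2\big)<b<\tfrac25.
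\end{equation}
This implies $\frac1p<s<1$.

\subsection{Dwork bundles}\label{dwork}
Let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\C_p^\flat$ and
$T_n=[\varepsilon^{1/p^n}]-1$. Fix $m$ so large that
$\nu:=\frac{p^{2-m}}{p-1}$ satisfies $(p+1)\nu<c$. Put
$$L_0=K(\zeta_{p^m}),\qquad w=T_m^{-1},\qquad\delta_g=g(w)-w.$$
Since $T_m\equiv[\varepsilon^{1/p^m}-1]$ modulo $p\ainf$, the element $w$ is a
unit of $\B^J$, and
$$v_r(w)=-\tfrac{r\,p^{1-m}}{p-1}\in[-\nu,0[\quad\text{for $r\in J$.}$$
If $g\in G_{L_0}$, then $g(T_m)-T_m\in T_0\ainf$, and
$v_J(T_0)\geq\frac1p$. Also $\varphi(T_m)-T_m^p\in p\ainf$. Therefore
\begin{equation}\label{est}
v_J(\delta_g)\geq\tfrac1p-2\nu>0,\qquad
v_s(\varphi(w)-w^p)\geq1-(p+1)\nu>c.
\end{equation}

We have $v(\pi^j/j!)\geq0$ for all $j$. So $\exp(\pi y)$ converges when
$v(y)>0$, and $v(\exp(\pi y)-1)\geq v(y)$. Dwork's estimate \cite[\S\,4]{Dw}
says that the coefficient of $X^n$ in
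$$\Theta(X)=\exp(\pi(X-X^p))$$
has valuation at least $\frac{p-1}{p^2}\,n=2cn$.

Let $A$ be a Banach $E$-algebra and let $z\in A$ with $v(z)\geq0$. For
$g\in G_{L_0}$, define
$$\kappa_g(z)=\exp(\pi z\delta_g)\in\B^J_A,\qquad
\eta(z)=\Theta(zw)^{-1}\exp\big(\pi z^p(\varphi(w)-w^p)\big)\in\B^s_A.$$
The series converge by \eqref{est} and Dwork's estimate, which also give
\begin{equation}\label{eta}
v_s(\eta(z)-1)\geq c.
\end{equation}

\begin{lemm}\label{flat}
If $\alpha\in A^\times$ satisfies $\alpha z\alpha^{-1}=z^p$, then
$(\eta(z)\alpha,\kappa(z))$ is a flat $G_{L_0}$-bundle over $A$. It has a flat
frame congruent to $1$ modulo $t$.
\end{lemm}

\begin{proof}
Write $\eta=\eta(z)$ and $\kappa=\kappa(z)$. Clearly $\kappa$ is a continuous
cocycle. Consider the formal identity
$$\Theta(X+H)=\Theta(X)\,\exp(\pi H)\,\exp\big(-\pi((X+H)^p-X^p)\big).$$
Each factor converges on the polydisc $v(X)\geq-\nu$, $v(H)\geq\frac1p-2\nu$,
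because $\frac1p>(p+1)\nu$. Substituting $X=zw$ and $H=z\delta_g$, we obtain
$$\kappa_g\,g(\eta)=\eta\,\exp(\pi z^p\varphi(\delta_g))
=\eta\,\alpha\,\varphi(\kappa_g)\,\alpha^{-1}.$$
This is \eqref{comm}.

In $\bdr^+$, the element $w$ is congruent modulo $t$ to
$w_0=(\zeta_{p^m}-1)^{-1}\in L_0$. Hence $\Omega=\exp(-\pi z(w-w_0))$ converges
in $\bdra A$ and is congruent to $1$ modulo $t$. Since $G_{L_0}$ fixes $w_0$,
we have $\kappa_g\,g(\Omega)=\Omega$.
\end{proof}

\subsection{A modification with two consecutive weights}\label{two}
We pair two Dwork bundles whose Frobenius matrices involve an operator $S$ and
its inverse. After one modification, $S$ cancels up to a small error.

\begin{prop}\label{BT}
Let $A$ be a Banach $E$-algebra. Let $S\in A^\times$ and $z_1,z_2\in A$.
Suppose that $S$, $S^{-1}$, $z_1$, $z_2$ have valuation $\geq0$, and that
$$Sz_1S^{-1}=z_1^p,\qquad S^{-1}z_2S=z_2^p.$$
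Put $\alpha=\varpi S$ and $\beta=p\varpi^{-1}S^{-1}$. Then the bundle
$$M=(\eta(z_1)\alpha,\kappa(z_1))\oplus(\eta(z_2)\beta,\kappa(z_2))$$
has a modification $(1,\rho)$, where $\rho:G_{L_0}\to\GL_2(A)$ is continuous
and de Rham, with weights $-1$ and $0$.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition~\ref{crit}. The elements $\alpha$ and
$\beta$ commute, $\alpha\beta=p$ and $v(\beta\alpha^{-1})\geq\frac15$. So
$g_0=\smat1\alpha1\beta$ lies in $\GL_2(A)$. Let $\tau$ be a Teichm\"uller
representative with $\tau^{p^2-1}=\tilde p$. Let $\omega$ be the Teichm\"uller
representative of an element of $\F_{p^2}$ not in $\F_p$. Put
$$Y_1=g_0\,\diag(\xi^{-1}\tau^{-1},\tau^{-p}),\qquad
Z_0=\mat1\omega1{\omega^p},\qquad Y=Y_1Z_0.$$

$\bullet$ {\it Condition} (a). Using $\alpha\beta=p$ and
$\varphi(\tau)=\tau^p$, one finds
\begin{equation}\label{first}
Y_1^{-1}\,\diag(\alpha,\beta)\,\varphi(Y_1)=
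\mat0{1-p/\tilde p}{(1-\tilde p^{\,p}/p)^{-1}}{(\alpha+\beta)\tau^{p-p^2}}.
\end{equation}
Here $v_s(p/\tilde p)=1-s$ and $v_s(\tilde p^{\,p}/p)=ps-1$, and the last entry
has valuation at least $\frac25-b$. These three numbers are positive. So
\eqref{first} differs from $\smat0110$ by a matrix of positive valuation.

Next, put $y=\xi^{-1}\tau^{p-1}$, so that $v_s(y)=1-b$. We can write
$$Y_1=\tau^{-p}\,\diag(\alpha,y)\,X,\qquad
X=\mat{y\alpha^{-1}}11{\beta y^{-1}}.$$
The entries of $X$ commute and have valuation at least $b-\frac25$. The
determinant $\beta\alpha^{-1}-1$ has an inverse of valuation $\geq0$. Hence
$v_s(X^{\pm1})\geq b-\frac25$. Conjugation by $\diag(\alpha,y)$ preserves the
valuation of diagonal matrices. By \eqref{eta} and \eqref{choice},
\begin{equation}\label{second}
v_s\big(Y_1^{-1}\diag(\eta(z_1),\eta(z_2))\,Y_1-1\big)
\geq c-2(\tfrac25-b)>0.
\end{equation}
Let $P$ be the gluing matrix of $M$. By \eqref{first} and \eqref{second},
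$Y_1^{-1}P\varphi(Y_1)$ differs from $\smat0110$ by a matrix of positive
valuation. Finally $Z_0\in\GL_2(W(\F_{p^2}))$ and
$\smat0110\varphi(Z_0)=Z_0$. This gives~(a).

$\bullet$ {\it Condition} (b). Put $\Delta=\diag(t^{-1},1)$. Then
$Y=g_0\Delta U$ with $U\in\GL_2(\bdra A)$. By Lemma~\ref{flat}, $M$ has a flat
frame $\Omega\equiv1$ modulo $t$, and $\Omega g_0$ is again a flat frame. We
have
$$Y=(\Omega g_0)\,\Delta\,
\big(\Delta^{-1}g_0^{-1}\Omega^{-1}g_0\,\Delta\big)\,U.$$
Since $g_0^{-1}\Omega^{\pm1}g_0\equiv1$ modulo $t$, the third factor lies in
$\GL_2(\bdra A)$. This gives~(b).

The frame $\Omega g_0$ is flat for all of $G_{L_0}$, so $\rho$ is defined on
all of $G_{L_0}$.
\end{proof}

\subsection{Periods of a generic Dwork bundle}
Let $W$ be an $E$-Banach space. We say that $z\in\End_E(W)$ is {\it generic} if
$Q(z)$ is a bijective isometry for every monic $Q\in\Z_p[X]$.

\begin{prop}\label{noper}
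Let $z$ be generic, let $I\subset J$ be a compact interval with distinct
rational endpoints, and let $\M$ be a $\B^I$-representation of $G_L$, where $L$
is a finite extension of~$L_0$. Let $f:W\to\M$ be a continuous $\Q_p$-linear
map such that
\begin{equation}\label{equiv}
g(f(x))=\sum_{j\geq0}\delta_g^{\,j}\,f\Big(\frac{\pi^jz^j}{j!}\,x\Big)
\quad\text{for all $g\in G_L$ and $x\in W$.}
\end{equation}
Then $f=0$.
\end{prop}

Condition \eqref{equiv} says that the $\B^I$-linear extension of $f$ to
$\B^I\wotimes W$ is equivariant, when $g$ acts on the source by
$x\mapsto\kappa_g(z)\,g(x)$.

Choose an irrational number $r\in I$, and let $F$ be the closure of
$\Q_p[w^{\pm1}]$ in $\B^r$. Since $v_r(w)$ is irrational, the nonzero terms of a
series $\sum a_nw^n$, with $a_n\in\Q_p$, have distinct valuations. So $F$ is a
complete valued field with residue field $\F_p$, and the $w^n$ form an
orthogonal basis of it. We write $|x|=p^{-v_r(x)}$, so that $|w|>1$.

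\subsubsection{Decompletion}

\begin{lemm}\label{decomp}
The image of $f$ spans a finite-dimensional $F$-subspace of
$\B^r\otimes_{\B^I}\M$.
\end{lemm}

\begin{proof}
Let $H$ be the kernel of $\chi$ on $G_L$. By \cite[prop.\,1.1.12]{Be08}, the
ring $\B^I$ satisfies the Tate--Sen conditions of \cite{BC}. For $n\gg0$, they
provide an increasing sequence of closed subrings $\Lambda_n\subset(\B^I)^H$
and continuous, $\Lambda_n$-linear, $G_L$-equivariant projectors
$R_n:(\B^I)^H\to\Lambda_n$. We need three properties.

$\bullet$ The ring $\Lambda_n$ is the image under $\varphi^{-n}$ of the
imperfect period ring of $L$ for the interval $p^{-n}I$. For $n\gg0$ it is a
finite algebra over the closure of $\Q_p[T_n^{\pm1}]$ in $\B^I$, hence over the
closure of $\Q_p[w^{\pm1}]$.

$\bullet$ There is a constant $c_3$ with the following property. If
$\gamma\in G_L$ and $\chi(\gamma)\neq1$, then for $n\gg0$ and all
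$x\in\ker R_n$, we have $v_I(x)\geq v_I((\gamma-1)x)-c_3$.

$\bullet$ After enlarging $L$, the module $\M$ has a basis which is fixed by
$H$ and in which $G_L$ acts by matrices $U_g\in\GL_d(\Lambda_{n_0})$, for some
$n_0$ \cite[prop.\,3.2.6]{BC}.

Use this basis to identify $\M$ with $(\B^I)^d$. If $g\in H$, then
$\delta_g=0$. So $f$ takes values in $((\B^I)^H)^d$ by \eqref{equiv}. Choose
$\gamma\in G_L$ with $\chi(\gamma)\neq1$, so close to $1$ that
$v_I(U_\gamma-1)$ and $v_I(\delta_\gamma)$ are both at least $c_3+1$. Let
$n\gg0$ and $f'=(1-R_n)\circ f$. Since $\delta_\gamma$ and the entries of
$U_\gamma$ lie in $\Lambda_n$, the map $f'$ satisfies \eqref{equiv} for
$g=\gamma$. In coordinates, this reads
$$(\gamma-1)f'(x)=(U_\gamma^{-1}-1)f'(x)
+U_\gamma^{-1}\sum_{j\geq1}\delta_\gamma^{\,j}\,
f'\Big(\frac{\pi^jz^j}{j!}\,x\Big).$$
For the operator valuation, we get $v((\gamma-1)\circ f')\geq v(f')+c_3+1$. The
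second property then gives $v(f')\geq v(f')+1$, so $f'=0$. Thus
$f(W)\subset\Lambda_n^d$, and the first property concludes the proof.
\end{proof}

\subsubsection{The differential equation}
Let $\X=F\wotimes W$. On this space, consider the operators
$$\partial=\frac d{dw},\qquad D=z+\pi^{-1}\partial.$$

\begin{lemm}\label{codim}
Let $N\subset\X$ be a closed $F$-subspace of finite codimension which is stable
under $D$. Then $N=\X$.
\end{lemm}

\begin{proof}
We have $\|\partial^j\|\leq|j!|\,|w|^{-j}$, and $|j!/\pi^j|\leq pj$ for
$j\geq1$. Since $|w|>1$, the norms $\|(\pi^{-1}\partial)^j\|$ tend to $0$. The
operators $z$ and $\partial$ commute, and $\binom{p^n}j\to0$ as $n\to\infty$
for each fixed $j\geq1$. So for $n$ large, $D'=D^{p^n}$ satisfies
$$\|D'-z^{p^n}\|\leq\tfrac14.$$
In particular $\|D'\|\leq1$. As $z$ is $F$-linear, we also have
$$\|D'(ax)-aD'(x)\|\leq\tfrac14\,|a|\,\|x\|\qquad(a\in F,\ x\in\X).$$
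These two inequalities pass to $\X/N$ with its quotient norm.

Suppose that $\X/N\neq0$. Choose an $F$-basis $(x_i)$ of $\X/N$ such that
$\|\sum a_ix_i\|\geq\frac12\max_i\|a_ix_i\|$ for all $a_i\in F$. Let $u$ be the
$F$-linear endomorphism with $u(x_i)=D'(x_i)$. Then $\|u-D'\|\leq\frac12$, so
$\|u\|\leq1$. The characteristic polynomial of $u$ therefore has integral
coefficients. The residue field of $F$ is $\F_p$, so this polynomial has the
same reduction as a monic $Q\in\Z_p[X]$. By Cayley--Hamilton, $\|Q(u)\|<1$.
Hence $Q(D')$ has norm $\theta<1$ on $\X/N$.

On $\X$, however, $Q(D')$ is within $\frac14$ of $Q(z^{p^n})$, which is a
bijective isometry because $z$ is generic. So $Q(D')$ is a bijective isometry
of $\X$. Every $x\in\X$ can thus be written $Q(D')y$ with $\|y\|=\|x\|$, and
its class $\bar x$ satisfies $\|\bar x\|\leq\theta\|x\|$. Taking the infimum
over the class gives $\|\bar x\|\leq\theta\|\bar x\|$. Hence $\X/N=0$, a
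contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{noper}]
Extend $f$ to a continuous $F$-linear map
$\tilde f:\X\to\B^r\otimes_{\B^I}\M$. Let $N$ be the set of $x\in\X$ such that
$\tilde f(ax)=0$ for all $a\in E$. It is a closed $F$-subspace, stable under
$E$. Finite-dimensional $F$-subspaces are closed, so $N$ has finite codimension
by Lemma~\ref{decomp}.

By \eqref{equiv}, $N$ is stable under $x\mapsto\kappa_g(z)\,g(x)$ for all
$g\in G_L$. Taylor's formula gives $g(x)=\sum_j\delta_g^{\,j}\,\partial^jx/j!$,
since $|\delta_g|<|w|$. Let $g$ tend to $1$ with $\chi(g)\neq1$. Then
$\delta_g\in F^\times$ tends to $0$, and
$$\delta_g^{-1}\big(\kappa_g(z)\,g(x)-x\big)\longrightarrow
(\partial+\pi z)x=\pi Dx.$$
So $N$ is stable under $D$, and $N=\X$ by Lemma~\ref{codim}. Since
$\B^I\to\B^r$ is injective, $f=0$.
\end{proof}

\subsection{Construction of the representation}

\begin{proof}[Proof of Theorem~\ref{main}]
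Let $W$ be the completion of the field
$E(z_1^{1/p^\infty},z_2^{1/p^\infty})$ for the Gauss norm. It is a separable
Banach space. Put $A=\End_E(W)$, and view $z_1$ and $z_2$ as multiplication
operators. They are generic, since a monic polynomial in $z_i$ with
coefficients in $\Z_p$ is an element of absolute value $1$ in the field $W$.
Let $S$ be the isometric $E$-automorphism of $W$ defined by
$$S(z_1^a)=z_1^{pa},\qquad S(z_2^a)=z_2^{a/p}\qquad(a\in\Z[\tfrac1p]).$$
Proposition~\ref{BT} applies. It makes $V_0=W\oplus W$ into a de Rham Banach
representation of $G_{L_0}$, with weights $-1$ and $0$.

Let us show that $V_0$ satisfies (ii). We may assume that $L\supset L_0$. The
intervals $p^kJ$ cover $]0,\infty[$, Frobenius is equivariant, and restriction
to a smaller interval is injective. So we may also assume that $I\subset J$,
that $1\notin I$ and that $I$ has rational endpoints. The modification is then
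an isomorphism over $I$. It identifies $\B^I\wotimes V_0$ with the sum of two
copies of $\B^I\wotimes W$, on which the action is twisted by $\kappa(z_1)$ and
$\kappa(z_2)$ respectively.

$\bullet$ An element of $\Hom_{G_L}(V_0,\M)$ extends linearly to
$\B^I\wotimes V_0$. It is determined by two maps $W\to\M$, which satisfy
\eqref{equiv} for $z_1$ and $z_2$. They vanish by Proposition~\ref{noper}.

$\bullet$ An element of $(\M\wotimes V_0)^{G_L}$ is determined by two elements
$x_i\in\M\wotimes W$ with $g(x_i)=\kappa_g(-z_i)\,x_i$. The map
$\ell\mapsto(1\otimes\ell)(x_i)$, from $W^*=\Hom(W,\Q_p)$ to $\M$, satisfies
\eqref{equiv} for the transpose of $-z_i$. This transpose is generic, so the
map vanishes, and $x_i=0$.

Finally, put $V={\rm Ind}_{G_{L_0}}^{G_K}V_0(1)$. Its restriction to $G_{L_0}$
is a finite direct sum of conjugates of $V_0(1)$. Property (ii) is preserved by
Tate twists, conjugation and finite direct sums. Conjugation by
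$\sigma\in G_K$ also preserves \eqref{dR}, with $U$ replaced by $\sigma(U)$.
So $V$ satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nobst}]
The first assertion follows from \eqref{dR}, as noted in the introduction. Each
of the two rings has a continuous equivariant injection into
$\B^I[\log\tilde p]$, for a suitable interval $I$ on which $t$ is invertible.
For $\bst$, take $I\subset\,]p,p^2[$. For $\bpff$, such an injection is part of
its construction \cite[\S\,3.3]{CGN}. By Baire's theorem, a continuous linear
map $V\to\B^I[\log\tilde p]$ takes values in the polynomials of degree $\leq k$
for some $k$. These form a $\B^I$-representation, and
Theorem~\ref{main}\,(ii) applies.
\end{proof}

\begin{rema}
The representation $V_0$ comes from a continuous homomorphism
$G_{L_0}\to\GL_2(A)$. The monodromy theorem for families \cite{BC,Mi} therefore
does not extend to noncommutative Banach algebras, even in rank $2$ and with
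two consecutive weights.
\end{rema}

\end{document}
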